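\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\psup}{\mathrm{p-}\varlimsup_{n\to\infty}}
\newcommand{\pinf}{\mathrm{p-}\varliminf_{n\to\infty}}
\begin{document}

\title{Entanglement cost and distillable entanglement of permutation-invariant states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the entanglement cost and the distillable entanglement of
permutation-invariant states which need not be supported on the symmetric
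subspace. They are the largest and the smallest of the corresponding i.i.d.
rates over the states which tomography can find. It suffices that the state of
$n$ pairs extends to a permutation-invariant state of $n+k$ pairs, with
$k\to\infty$ arbitrarily slowly. For every fixed $k$ the formula for the cost
fails. The main tool is an LOCC protocol which, using $o(n)$ ebits, turns any
state with the statistics of $\sigma$ into $\sigma^{\otimes n}$, or into any
permutation-invariant almost i.i.d. state along $\sigma$. As applications,
optimal clones are interconvertible with true copies, and correlations among
the outputs do not increase any conversion rate from a distillable state.
\end{abstract}

\section{Introduction}

A source of entangled pairs can always be made permutation invariant by
shuffling its outputs, but shuffling does not make them independent. Matsumoto
\cite{Matsumoto} computed the entanglement cost $E_c$ and the distillable
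entanglement $E_d$ of sequences $\{\rho^n\}$ supported on the symmetric
subspace. That assumption is much stronger than permutation invariance: it
excludes $\sigma^{\otimes n}$ for every mixed $\sigma$. Our aim is to go beyond it.

Call $\{\rho^n\}$ \emph{extendible} if $\rho^n$ is the marginal on $n$ pairs of
a permutation-invariant state of $n+k_n$ pairs, where $k_n\to\infty$. Any
permutation-invariant source becomes extendible if a slowly growing number of
pairs is discarded. We prove that for such sequences
\begin{equation}
E_c(\{\rho^n\})=\psup E_c(\sigma),\qquad
E_d(\{\rho^n\})=\pinf E_d(\sigma),\label{main}
\end{equation}
where $\sigma$ is distributed according to the de Finetti measure of $\rho^n$.
The de Finetti theorem does not imply this. It brings $\rho^n$ close to a
mixture of i.i.d. states only if $k_n\gg n$.

The closest earlier work concerns sources which resemble a single $\sigma$.
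Mazzola, Sutter and Renner \cite{MSR} defined mixed almost i.i.d. states and
asked whether $E_c$ and $E_d$ are robust for them; weaker notions are in
\cite{GDL}. Datta \cite{Datta} showed that the standard achievability bounds
are robust. Distillation at the rate $E_d(\sigma)$ without exact knowledge of
$\sigma$ is possible \cite{Universal}. Several groups recently proved that
correlations cannot decrease the entanglement cost \cite{Wyderka,Marginal}.
Schmitt and Sutter \cite{SS} proved that $E_d$ is continuous, by converting
between nearby states at a small cost in ebits. The two bounds on $E_c$ and the
lower bound on $E_d$ contained in (\ref{main}) are extensions of these results.
The following, to our knowledge, are new.

First, we compare the states themselves, and not only their rates. With $o(n)$
ebits, any state whose empirical statistics are those of $\sigma$ can be turned
into any permutation-invariant almost i.i.d. state along $\sigma$, with
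vanishing error in trace distance (theorem \ref{th:convert}). Two extendible
sequences with asymptotically equal marginals are therefore interconvertible
(theorem \ref{th:equivalence}).

Second, this gives the upper bound on $E_d$ in (\ref{main}) (theorem
\ref{th:Ed}). In particular, an almost i.i.d. source of \cite{MSR} cannot yield
ebits at a higher rate than the i.i.d. source.

Third, the condition $k_n\to\infty$ is sharp for the cost (theorem \ref{th:sharp}).

Finally, we give two applications. One proves the conjecture of
\cite{Matsumoto} on the universal cloning machine in a stronger form, which
includes mixed inputs. The other concerns a question of \cite{Wyderka}: can
correlations among the outputs increase the conversion rate between two mixed
states? The answer is no whenever the initial state is distillable.

\section{Operations of negligible entanglement cost}

Let $\cH=\cH_A\otimes\cH_B$, where $\dim\cH_A=\dim\cH_B=d$ is fixed. A copy of
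$\cH$ is a \emph{site}, and $X^{(j)}$ is $X$ acting on the $j$th site. LOCC
allows finitely many rounds of two-way communication. Errors are measured in
trace distance, and $C$ stands for constants depending only on $d$.
$E_c(\{\rho^n\})$ is the infimum of $R$ such that $\rho^n$ can be made from
$\lfloor nR\rfloor$ ebits with vanishing error. $E_d(\{\rho^n\})$ is the
supremum of $R$ for the reverse task. For $\rho^n=\sigma^{\otimes n}$ we write
$E_c(\sigma)$ and $E_d(\sigma)$.

A sequence of operations on $n$ sites is \emph{cheap} if LOCC with $o(n)$ ebits
simulates it with error $o(1)$, uniformly over inputs which may be entangled
with a reference. The next lemma rests on the gate construction of Cirac,
D\"ur, Kraus and Lewenstein \cite{CDKL}.

\begin{lemma}
\label{lem:weak}Let $\cR$ be a register of Alice, of any dimension. Let $U_n$
be a finite product of unitaries $\exp(-i\sum_{j=1}^n h_\nu^{(j)})$, where
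$h_\nu$ is Hermitian on $\cR\otimes\cH$ and $h_\nu^{(j)}$ acts on $\cR$ and the
$j$th site. If $\Theta:=\sum_\nu\|h_\nu\|\to0$, then $U_n$ is cheap.
\end{lemma}

\begin{proof}
Hermitian involutions span the Hermitian operators on $\cH_B$, and every
Hermitian contraction is a norm limit of convex combinations of Hermitian
involutions. So $h_\nu$ is a limit of finite sums $\sum c\,X\otimes Y$ with
$\sum|c|\le C\|h_\nu\|$, where $X$ and $Y$ are Hermitian involutions of Alice
and Bob. Apply the Trotter formula and round the angles. Then $U_n$ is
approximated, to any precision, by a product of $G$ gates
$e^{i\beta_K X\otimes Y}$, where $\beta_k:=2^{-k}\pi/2$, $K$ is large, and
$G2^{-K}\le Cn\Theta$.

Suppose Alice and Bob share $\cos\beta|00\rangle+i\sin\beta|11\rangle$. They
apply $X$ and $Y$ controlled by their halves of this pair, and measure the
halves in the basis $|\pm\rangle$. This implements $e^{\pm i\beta X\otimes Y}$,
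with a known sign which is uniformly random for every input. If the sign is
wrong, they repeat with $2\beta$. The process ends at the latest at
$\beta_0=\pi/2$, where the gate is local.

The expected number of pairs of angle $\beta_k$ used is $G2^{k-K}\le Cn\Theta2^k$.
Let them prepare in advance $\lfloor Cn\Theta2^{3k/2}/\gamma\rfloor$ such pairs,
for $1\le k\le K$. By Markov's inequality, this stock runs out with probability
at most $\gamma\sum_k2^{-k/2}\le3\gamma$. One pair has entropy of entanglement
$O(k4^{-k})$, so the stock has entropy $S=O(n\Theta/\gamma)$. By Markov's
inequality again, its squared Schmidt coefficients of size at least
$2^{-S/\gamma}$ have total weight at least $1-\gamma$. Hence the stock can be
made from $S/\gamma+1$ ebits with error $\sqrt\gamma$. Take $\gamma=\Theta^{1/3}$.
\end{proof}

We will twice need to remove a small number of unwanted excitations.

\begin{lemma}
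\label{lem:schedule}Let $N$ be an observable with nonnegative integer values,
$r=2^{l_0}$, $0<c\le1$, and $\zeta\ge1$. For $w=1,2,4,\dots,r$, let $\Gamma_w$
be an operation each of whose Kraus operators either preserves $N$ or lowers it
by one. Suppose that, on states with $N\le w$, it multiplies the mean of $N$ by
at most $1-c/w$. For $l=l_0,\dots,0$ in turn, apply $\Gamma_{2^l}$
\[
M_l:=\lceil(\zeta+l_0-l)2^l/c\rceil
\]
times. If $N\le r$ at the start, then $N=0$ at the end with probability at
least $1-4e^{-\zeta}$. For fixed $c$ and $0\le a<1$,
\begin{equation}
\sum_lM_l2^{-al}=O(\zeta r^{1-a}).\label{schedule}
\end{equation}
\end{lemma}

\begin{proof}
Measuring $N$ between the steps does not change its final distribution. If
stage $l$ starts with $N\le2^l$, it ends with mean at most
$2^le^{-(\zeta+l_0-l)}$. It thus ends with $N>2^{l-1}$ with probability at most
$2e^{-(\zeta+l_0-l)}$. Sum over $l$. The bound (\ref{schedule}) follows from
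$\sum_{i\ge0}(\zeta+i)2^{-i(1-a)}=O(\zeta)$.
\end{proof}

We always use this with $r=o(n)$ and $\zeta=\log(n/r)$. Then the failure
probability and $\zeta(r/n)^{1-a}$ both tend to $0$.

\section{A standard form of permutation-invariant states}

Let $V$ be a space of dimension $p$. A unitary representation of
$\mathrm{U}(V)$ decomposes as $\bigoplus_\lambda\cU_\lambda\otimes\cM_\lambda$,
where $\cU_\lambda$ is irreducible with highest weight
$\lambda_1\ge\dots\ge\lambda_p$, and the integers $\lambda_i$ may be negative.
Let $P_\lambda$ project onto the summands. For a state $\omega$ of this space
and a register $\cR$, put
\[
[\omega]:=\bigoplus_\lambda\mathrm{tr}_{\cM_\lambda}P_\lambda\omega P_\lambda .
\]
The map $\omega\mapsto[\omega]$ is a channel. Its output is unchanged by an
intertwining isometry, and by tracing out a factor of the representation space
on which the group acts trivially.

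By Schur--Weyl duality \cite{GW}, $V^{\otimes n}$ contains exactly the $\lambda$
with $\lambda_p\ge0$ and $\sum\lambda_i=n$, and a random permutation of the
sites maps $\omega$ to the standard form
\begin{equation}
\bigoplus_\lambda[\omega]_\lambda\otimes\frac{\mathbf 1_{\cM_\lambda}}{\dim\cM_\lambda}.
\label{standard}
\end{equation}
A random permutation is LOCC. \emph{To make a permutation-invariant state
$\tau$, it therefore suffices to make any $\omega$ with $[\omega]$ close to $[\tau]$.}

A permutation-invariant state $\tau$ on $\mathcal K^{\otimes n}$ has the
purification $\sqrt\tau\in\Sym^n(\mathcal K\otimes\overline{\mathcal K})$. With
$dX$ the uniform measure on the unit sphere of $\mathbb C^q$, the projector onto
$\Sym^n(\mathbb C^q)$ is
\begin{equation}
D_n\int|X\rangle\langle X|^{\otimes n}dX,\qquad D_n:=\binom{n+q-1}{q-1}.\label{sym}
\end{equation}

\subsection{Two notions of closeness to an i.i.d. state}

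Let $\{A_\alpha\}$ be a Hilbert--Schmidt orthonormal basis of the Hermitian
operators on $\cH$, and $J_n(A):=\sum_{j\le n}A^{(j)}$. For a state $\xi$ of
$n$ sites and a state $\sigma$ of one site, define
\[
v(\xi,\sigma):=\sum_\alpha\tr\xi\Big(\frac1nJ_n(A_\alpha)-\tr\sigma A_\alpha\Big)^2 .
\]
This does not depend on the basis. It is invariant under permutations of the
sites, and under rotating $\sigma$ and all the sites by one unitary. By the
triangle inequality,
\begin{equation}
\sqrt{v(\xi,\sigma)}\le\sqrt{v(\xi,\sigma')}+\|\sigma-\sigma'\|_2.\label{v-triangle}
\end{equation}
For permutation-invariant $\xi$, write $\xi_l$ for the marginal on $l$ sites.
Expanding the square,
\begin{equation}
v(\xi,\sigma)=\tr\xi_2Y_\sigma+O(1/n),\qquad
Y_\sigma:=\sum_\alpha(A_\alpha-\tr\sigma A_\alpha)^{\otimes2},\label{v-two}
\end{equation}
and $\tr\omega^{\otimes2}Y_\sigma=\|\omega-\sigma\|_2^2$. The weakly almost
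i.i.d. sources of \cite{GDL} satisfy $v\to0$.

The second notion is
\[
\eta(\tau,\sigma):=\inf\frac1n\sum_{j=1}^n\tr\tilde\tau\,\big(1-|\psi\rangle\langle\psi|^{(j)}\big).
\]
The infimum is over finite-dimensional $\cE$, purifications
$\psi\in\cH\otimes\cE$ of $\sigma$, and extensions $\tilde\tau$ of $\tau$ to
$(\cH\otimes\cE)^{\otimes n}$. The almost i.i.d. states of \cite{MSR} with $r$
defects are permutation invariant and have $\eta\le r/n$. Uhlmann's theorem and
the triangle inequality for the purified distance give
\begin{equation}
\sqrt{\eta(\tau,\sigma)}\le\sqrt{\eta(\tau,\sigma')}+\|\sigma-\sigma'\|_1^{1/2}.\label{eta-triangle}
\end{equation}
If $\tau$ is permutation invariant, we may symmetrize $\tilde\tau$, and the
union bound gives
\begin{equation}
\tfrac12\|\tau_l-\sigma^{\otimes l}\|_1\le\sqrt{l\,\eta(\tau,\sigma)}.\label{eta-marginal}
\end{equation}
In particular, $\eta\to0$ implies $v\to0$.

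\subsection{De Finetti measures and regular sequences}

Let $\rho^n$ be permutation invariant. By the finite de Finetti theorem
\cite{CKMR}, there are probability measures $\mu_n$ on the states of $\cH$ with
\begin{equation}
\Big\|\rho^n_l-\int\sigma^{\otimes l}d\mu_n(\sigma)\Big\|_1\to0\quad\text{for every fixed }l.\label{deFinetti}
\end{equation}
We call them \emph{de Finetti measures}; the same notion is used in
\cite{Maximal}. By the Stone--Weierstrass theorem, their weak limit points do
not depend on the choice. Let $\fS$ be the closure of the union of the supports
of these limit points. By the portmanteau theorem, for open $O$,
\begin{equation}
O\cap\fS\ne\emptyset\ \Rightarrow\ \varlimsup\mu_n(O)>0,\qquad
O\supset\fS\ \Rightarrow\ \mu_n(O)\to1.\label{limit-set}
\end{equation}
As usual, $\psup f(\sigma)$ is the infimum of $x$ with $\mu_n\{f\le x\}\to1$,
and $\pinf f(\sigma)$ is the supremum of $x$ with $\mu_n\{f\ge x\}\to1$. For
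continuous $f$ these equal $\max_\fS f$ and $\min_\fS f$, by (\ref{limit-set}).
This applies to $E_c$ and $E_d$, which are continuous \cite{Winter,SS}.

We say $\{\rho^n\}$ is \emph{regular} if $\rho^n=\sum_xq_x\rho_x$ is a finite
mixture of permutation-invariant states, and there are states $\sigma_x$ with
$\sum_xq_x\eta(\rho_x,\sigma_x)\to0$. By (\ref{eta-marginal}), the laws of
$\sigma_x$ are then de Finetti measures. An almost i.i.d. source of \cite{MSR}
with $o(n)$ defects is regular, with $\fS=\{\sigma\}$. The next lemma uses the
measurement from the proofs of the de Finetti theorems \cite{CKMR,Renner}.

\begin{lemma}
\label{lem:regular}Every extendible sequence is regular.
\end{lemma}

\begin{proof}
Purify the state of $n+k$ sites in $\Sym^{n+k}(\mathbb C^q)$, $q=d^4$, and
measure $k$ factors with $\{D_k|X\rangle\langle X|^{\otimes k}dX\}$. By
Carath\'eodory's theorem, we may replace $dX$ by a finitely supported measure
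with the same mean of $|X\rangle\langle X|^{\otimes(k+1)}$. Given $X$, the other
factors are in a symmetric state $\Psi_X$. Let $\rho_X$ and $\sigma_X$ be the
marginals of $\Psi_X$ and $X$ on $\cH^{\otimes n}$ and $\cH$. Then $\rho^n$ is
the mean of $\rho_X$. By (\ref{sym}), the mean probability that one factor of
$\Psi_X$ is found in $X$ is $D_k/D_{k+1}=(k+1)/(k+q)$. So the mean of
$\eta(\rho_X,\sigma_X)$ is at most $q/k$.
\end{proof}

We also need tomography. Alice and Bob measure $t$ sites, $t$ fixed, with
informationally complete local measurements. Let $\{T_y\}$ be the resulting
POVM and $\hat\sigma_y$ the state nearest to the linear inversion estimate, so
that $\sum_y\tr(T_y\sigma^{\otimes t})\|\hat\sigma_y-\sigma\|_2^2\le C/t$ for all
$\sigma$. They replace the measured sites by product states. Let $P_n(y)$ be the
probability of $y$ on input $\rho^n$, and $\xi_y$ the resulting state.
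Equations (\ref{v-two}) and (\ref{deFinetti}), with $l=t+2$, give
\begin{equation}
\begin{split}
P_n(y)&=\int\tr T_y\sigma^{\otimes t}\,d\mu_n+o(1),\\
\sum_yP_n(y)\,v(\xi_y,\hat\sigma_y)&\le C/t+o(1).
\end{split}\label{tomography}
\end{equation}

\section{Conversion of permutation-invariant states}

\begin{theorem}
\label{th:convert}For every $\epsilon>0$ there are $\delta>0$ and $n_0$,
depending only on $\epsilon$ and $d$, with the following property. Let
$n\ge n_0$, let $\sigma$ be any state, and let $\tau$ be a permutation-invariant
state of $n$ sites with $\eta(\tau,\sigma)\le\delta$. Then a single LOCC
protocol, using at most $\epsilon n$ ebits, maps every state $\xi$ of $n$ sites
with $v(\xi,\sigma)\le\delta$ to $\tau$ with error at most $\epsilon$.
\end{theorem}

In the next three lemmas, $\sigma$ is fixed and $\delta_n\to0$. Let $V$ be the
support of $\sigma$, $p=\dim V$, and $2\kappa$ the smallest nonzero eigenvalue
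of $\sigma$. Let $\psi\in V\otimes\cE_0$ be a purification with $\dim\cE_0=p$.
For a unit vector $\Psi\in\Sym^n(\cH\otimes\cE_0)\otimes\cR$, let $\eta(\Psi)$ be
the probability that its first factor is not found in $\psi$. All $o(1)$ terms
are uniform in the input $\xi$.

\subsection{States supported on $V^{\otimes n}$}

The idea is as follows. Alice prepares the target in her laboratory and uses it
as a reference frame to rotate the shared sites. After this, the frame and the
shared sites together carry the representation which the frame carried before.
This is Fell's absorption principle, familiar from the theory of quantum
reference frames \cite{BRS}. We show that the rotation is small, and that
afterwards the frame fits into $o(n)$ sites.

\begin{lemma}
\label{lem:frame}Let $\Psi\in\Sym^n(V\otimes\cE_0)\otimes\cR$ with
$\eta(\Psi)\to0$, and let $\tau$ be its marginal on $V^{\otimes n}\otimes\cR$.
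There is a cheap operation which maps every $\xi$ on $V^{\otimes n}$ with
$v(\xi,\sigma)\le\delta_n$ to $\tau$ with error $o(1)$, Alice holding $\cR$.
\end{lemma}

\begin{proof}
Let $s\le n/2$, to be chosen below, and $m=n-s$. Alice and Bob permute the sites
at random and discard $s$ of them. By (\ref{v-two}), the remaining state, still
denoted by $\xi$, has $v(\xi,\sigma)\le\delta_n+O(1/n)$. We purify it and treat
it as a vector.

\emph{The frame.} Identify $V\otimes\cE_0$ with the $p\times p$ matrices, so
that $\psi=\sqrt\sigma$ and $g\in\mathrm U(V)$ acts by left multiplication. Let
$\Omega$ be the unit sphere, and let $g$ act on $L^2(\Omega)$ by
$(L_gF)(X)=F(g^{-1}X)$. By (\ref{sym}) with $q=p^2$,
\[
(\mathsf B\Psi)(X):=\sqrt{D_n}\,\langle X^{\otimes n}|\Psi\rangle
\]
defines an isometry, and $\mathsf Bg^{\otimes n}=L_g\mathsf B$. Alice prepares
$\mathsf B\Psi\in L^2(\Omega)\otimes\cR$ locally. The probability density
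$f(X):=\|(\mathsf B\Psi)(X)\|^2$ satisfies, by (\ref{sym}) for $n+1$ factors,
\begin{equation}
\int f(X)\,|\langle\psi|X\rangle|^2dX=\frac{1+n(1-\eta(\Psi))}{n+p^2}\to1.\label{husimi}
\end{equation}

\emph{The rotation.} Almost every $X$ is invertible. Put
$u(X):=X(X^\dagger X)^{-1/2}$, so that $u(gX)=g\,u(X)$. Let $\mathsf G$ apply
$u(X)^{\otimes m}$ to the shared sites, controlled by $X$. Then
\begin{equation}
(L_g\otimes g^{\otimes m})\,\mathsf G=\mathsf G\,(L_g\otimes\mathbf 1).\label{absorb}
\end{equation}
Let $\Phi:=\mathsf G(\mathsf B\Psi\otimes\xi)$. Since $\mathsf B$ and
$\mathsf G$ are intertwiners,
\begin{equation}
[\Phi]=[\tau],\label{same}
\end{equation}
where the left side refers to the representation $L_g\otimes g^{\otimes m}$.

Write $u(X)=e^{i\theta(X)}e^{iK(X)}$, with $\theta(X)=\arg\langle\psi|X\rangle$
and $\|K(X)\|\le\pi$. By (\ref{husimi}), $e^{-i\theta(X)}X\to\psi$ in
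probability under $f$. The function $u$ is continuous at $\psi$ and
$u(\psi)=\mathbf 1$. Hence there is $\Theta\to0$ such that $\|K(X)\|\le\Theta$
with probability $1-o(1)$. Replacing $K(X)$ by $0$ for the other $X$ changes
$\Phi$ by $o(1)$. The phase $e^{im\theta(X)}$ is local to Alice, and the rest of
the modified $\mathsf G$ is cheap by lemma \ref{lem:weak}.

\emph{The size of the frame.} By (\ref{same}), only weights occurring in
$V^{\otimes n}$ appear in $\Phi$ under $L_g\otimes g^{\otimes m}$. So, under
$L_g$ alone, $\Phi$ contains finitely many highest weights $\lambda$, all with
$\sum\lambda_i=n-m=s$. Let $A$ be Hermitian on $V$, let $L(A)$ be the
corresponding generator of $L$, and $a=\tr\sigma A$. Differentiating
(\ref{absorb}),
\[
(L(A)-sa)\Phi=\mathsf G\big(\mathsf B(J_n(A)-na)\Psi\otimes\xi\big)-(J_m(A)-ma)\Phi .
\]
The marginal of $\Phi$ on the shared sites is the mixture $\xi'$ of the states
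$u(X)^{\otimes m}\xi$ with density $f$. Let $\tau'=\mathrm{tr}_\cR\tau$. Summing
over an orthonormal basis of the Hermitian operators on $V$,
\[
\Big(\sum_\alpha\|(L(A_\alpha)-s\,\tr\sigma A_\alpha)\Phi\|^2\Big)^{1/2}
\le n\sqrt{v(\tau',\sigma)}+m\sqrt{v(\xi',\sigma)}.
\]
Here $v(\tau',\sigma)\to0$ since $\eta(\Psi)\to0$. By (\ref{v-triangle}),
\[
v(\xi',\sigma)\le2v(\xi,\sigma)+2\int f(X)\,\|u(X)^\dagger\sigma u(X)-\sigma\|_2^2\,dX\to0 .
\]
So the right side of the previous inequality is at most $n\gamma_n$, where
$0<\gamma_n\to0$ depends on neither $s$ nor $\xi$. Now choose
$s=\lceil n\sqrt{\gamma_n}\rceil=o(n)$, and apply lemma \ref{lem:casimir} of the
appendix with $Z=s\sigma$. A weight with $\lambda_p<0$ is at distance at least
$2\kappa s$ from the spectrum of $s\sigma$. Hence such weights have probability
at most $\gamma_n/(2\kappa)^2\to0$.

\emph{Handing over the frame.} Alice tests whether $\lambda_p\ge0$, which
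changes $\Phi$ by $o(1)$. Every remaining $\cU_\lambda$ occurs in
$V^{\otimes s}$. So she can apply an intertwining isometry from these summands
into $V^{\otimes s}\otimes\cM$, with trivial action on $\cM$. She discards $\cM$
and teleports Bob's halves of the $s$ new sites, using $o(n)$ ebits. By
(\ref{same}), the resulting state $\omega$ on $V^{\otimes n}\otimes\cR$ has
$\|[\omega]-[\tau]\|_1\to0$. By (\ref{standard}), a random permutation
completes the protocol.
\end{proof}

\subsection{Sites outside the support}

If $\sigma$ is singular, both the input and the target may have sites in
$V^\perp$. Let $\Pi$ project onto $V$, and $N:=J_n(\mathbf 1-\Pi)$. From the
input, such sites can be removed irreversibly.

\begin{lemma}
\label{lem:clean}There is a cheap operation which maps every $\xi$ with
$v(\xi,\sigma)\le\delta_n$, with error $o(1)$, to a state $\xi'$ on
$V^{\otimes n}$ with $v(\xi',\sigma)=o(1)$.
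\end{lemma}

\begin{proof}
The mean of $N$ is at most $nd\sqrt{\delta_n}$. So $N\le r$ with probability
$1-o(1)$, for a power of two $r=o(n)$. Define $\Gamma_w$ as follows. Choose
$\ell=\lfloor n/(2w)\rfloor$ sites at random. Run Grover's search for a site in
$V^\perp$ among them, and replace the site returned by a fixed vector of $V$,
using teleportation. With $O(\sqrt\ell)$ queries, the search finds a unique
marked site with probability at least $1/2$ \cite{Grover}.

As in \cite{BCW}, a query costs $O(\log2\ell)$ ebits. Alice teleports the index
register to Bob. He returns it together with his half of the indexed site. She
applies $2\Pi-\mathbf 1$ to that site, and they undo the transfers. So
$\Gamma_w$ costs $O((n/w)^{3/4})$ ebits.

If $N\le w$, the chosen set contains exactly one site in $V^\perp$ with
probability at least $(N\ell/n)(1-N\ell/n)\ge N/(8w)$. Thus lemma
\ref{lem:schedule} applies with $c=1/16$. By (\ref{schedule}), it uses
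$O(\zeta n^{3/4}r^{1/4})=o(n)$ ebits and replaces $O(\zeta r)=o(n)$ sites. At
the end, $N=0$ with probability $1-o(1)$. Let $\xi'$ be the output conditioned
on this event.

Choose $\{A_\alpha\}$ adapted to $V\oplus V^\perp$. Let $A=\Pi A\Pi$. The Kraus
operators of the searches are functions of the $\Pi^{(j)}$. So, to find the final
distribution of $J_n(A)$, we may suppose that all $A^{(j)}$ and $\Pi^{(j)}$ were
measured at the start. Only $o(n)$ of their values change. Hence these
$A_\alpha$ contribute $o(1)$ to $v(\xi',\sigma)$. The others have
$\Pi A_\alpha\Pi=0$ and contribute $O(1/n)$.
\end{proof}

From the target, such sites must be removed coherently, because we will run the
process backwards.

\begin{lemma}
\label{lem:unload}Let $\Psi\in\Sym^n(\cH\otimes\cE_0)\otimes\cR$ with
$\eta(\Psi)\to0$. There are a register $\cR'$ of Alice, a unitary $W$ on
$\cH^{\otimes n}\otimes\cR'$, and a unit vector
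$\Psi'\in\Sym^n(V\otimes\cE_0)\otimes\cR\otimes\cR'$, such that $W^{-1}$ is
cheap, $\eta(\Psi')\to0$, and $\|W(\Psi\otimes|0\rangle)-\Psi'\|\to0$.
\end{lemma}

\begin{proof}
Decompose $\cH^{\otimes n}$ under $\mathrm U(\cH)$. Since $\dim\cE_0=p$, only
$\lambda$ with at most $p$ rows occur in $\Psi$. By lemma \ref{lem:casimir} with
$Z=n\sigma$, we have $\lambda_p\ge\kappa n$ with probability $1-o(1)$. The mean
of $N$ is at most $n\eta(\Psi)$, so $N\le r$ with probability $1-o(1)$, for a
power of two $r=o(n)$. These conditions commute. We work on the subspace where
all of them hold.

Let $a$ and $b$ run over orthonormal bases of $V^\perp$ and $V$, and put
\[
E_{ba}:=J_n(|b\rangle\langle a|),\qquad Q:=\sum_{a,b}E_{ba}^\dagger E_{ba}.
\]
$Q$ commutes with $N$ and with every $P_\lambda$. By lemma \ref{lem:content} of
the appendix, on our subspace and for large $n$,
\begin{equation}
\kappa nN/2\le Q\le2nN.\label{Q}
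\end{equation}
Take an ancilla with orthonormal basis $|0\rangle$, $|ab\rangle$, and let
$F:=\sum_{a,b}E_{ba}\otimes|ab\rangle\langle0|$. Then
$F^\dagger F=Q\otimes|0\rangle\langle0|$ and $F^2=0$, so
\[
e^{-it(F+F^\dagger)}\,\phi\otimes|0\rangle
=\cos(t\sqrt Q)\,\phi\otimes|0\rangle-iF\,\frac{\sin(t\sqrt Q)}{\sqrt Q}\,\phi\otimes|0\rangle .
\]
Let $\Gamma_w$ be this evolution, with a fresh ancilla and $t=(2nw)^{-1/2}$. It
preserves $\lambda$. Since $F$ lowers $N$ by one, it lowers the mean of $N$ by
the mean of $\sin^2(t\sqrt Q)$. For $N\le w$, (\ref{Q}) gives $t^2Q\le1$, and hence
\[
\sin^2(t\sqrt Q)\ge t^2Q/2\ge\kappa N/(8w).
\]
So lemma \ref{lem:schedule} applies with $c=\kappa/8$. Let $W$ be the product
of all these unitaries, and let $\cR'$ consist of all the ancillas. Let $\Psi'$
be the normalized projection of $W(\Psi\otimes|0\rangle)$ onto $N=0$. It is
$o(1)$-close to $W(\Psi\otimes|0\rangle)$, and it is symmetric because $W$
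commutes with permutations.

The operator $F+F^\dagger$ is of the form $\sum_jh^{(j)}$ with $\|h\|\le\sqrt p$.
So $W$ and $W^{-1}$ are as in lemma \ref{lem:weak}, and by (\ref{schedule})
\[
\Theta\le\sqrt p\sum_lM_l(2n2^l)^{-1/2}=O(\zeta\sqrt{r/n})\to0 .
\]
Finally, only $h^{(1)}$ fails to commute with $|\psi\rangle\langle\psi|^{(1)}$.
Hence $W$ changes $\eta$ by at most $2\Theta$, and $\eta(\Psi')\to0$.
\end{proof}

\subsection{Proof of theorem \ref{th:convert}}

Suppose the theorem fails for some $\epsilon$. Then there are counterexamples
$(\sigma_n,\tau^n)$ along a sequence with $n\to\infty$ and $\delta\to0$. By
compactness we may assume $\sigma_n\to\sigma$. By (\ref{v-triangle}) and
(\ref{eta-triangle}), $\eta(\tau^n,\sigma)\to0$, and all the admissible inputs
satisfy $v(\xi,\sigma)\le\delta_n$ for some $\delta_n\to0$. It suffices to find
a cheap operation which maps all these inputs to $\tau^n$ with error $o(1)$.

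Take a permutation-invariant extension $\tilde\tau$ and a purification $\psi_0$
of $\sigma$ for which the mean fraction of factors not in $\psi_0$ tends to $0$.
The vector $\sqrt{\tilde\tau}$ is symmetric, and its two marginals are
$\tilde\tau$ and its complex conjugate. By the union bound, the mean fraction of
its factors not in $\psi:=\psi_0\otimes\overline{\psi_0}$ also tends to $0$.
Thus $\tau^n$ has a purification in $\Sym^n(\cH\otimes\cE)$, for a larger $\cE$,
in which this fraction is $o(1)$, and $\psi$ purifies $\sigma$.

Write $\cE=\cE_0\oplus\cE_1$, where $\cE_0$ is the support of $\psi$ on $\cE$.
Measure, for each factor, whether it lies in $\cE_0$ or in $\cE_1$. This does not
change $\tau^n$. Let $P(j)$ be the probability that $j$ factors lie in $\cE_1$.
If these are the last $j$, the state is a vector
\[
\Psi_j\in\Sym^{n-j}(\cH\otimes\cE_0)\otimes\cR,\qquad\cR=(\cH\otimes\cE_1)^{\otimes j}.
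\]
So $\tau^n$ is obtained by drawing $j$, taking the marginal of $\Psi_j$ on the
$n$ sites, and permuting at random. The measurement commutes with the projectors
onto $\psi$, and therefore
\[
\sum_jP(j)\big(j+(n-j)\eta(\Psi_j)\big)=o(n).
\]
By Markov's inequality, $j/n$ and $\eta(\Psi_j)$ are uniformly $o(1)$ outside a
set of probability $o(1)$.

The protocol is as follows. Alice draws $j$ and announces it. They permute the
input at random, discard $j$ sites, and apply lemma \ref{lem:clean}. Let $W$ and
$\Psi_j'$ be given by lemma \ref{lem:unload} for $\Psi_j$. By lemma
\ref{lem:frame}, they make the marginal of $\Psi_j'$ on
$V^{\otimes(n-j)}\otimes\cR\otimes\cR'$. They apply $W^{-1}$, and obtain the
marginal of $\Psi_j$ on $\cH^{\otimes(n-j)}\otimes\cR$. Alice teleports Bob's
halves of the $j$ sites in $\cR$, and they permute at random. Each step uses
$o(n)$ ebits and has error $o(1)$. This is uniform in the admitted $j$, since the
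lemmas apply to the worst $j$ for each $n$. The theorem is proved.

\subsection{Sequences with the same marginals}

\begin{theorem}
\label{th:equivalence}Let $\{\rho^n\}$ be permutation invariant and $\{\tau^n\}$
regular, with $\|\rho^n_l-\tau^n_l\|_1\to0$ for every fixed $l$. Then $\rho^n$ can
be converted to $\tau^n$ by LOCC with $o(n)$ ebits and vanishing error.
\end{theorem}

\begin{proof}
Write $\tau^n=\sum_xq_x\tau_x$ as in the definition of regularity, and put
$P'_n(x,y):=q_x\tr T_y\sigma_x^{\otimes t}$. The laws of $\sigma_x$ are de
Finetti measures of $\rho^n$, so $P_n(y)-P'_n(y)\to0$ by (\ref{tomography}).
Alice and Bob perform tomography, obtain $y$, and draw $x$ from $P'_n(x|y)$. The
law of $(x,y)$ is within $o(1)$ of $P'_n$. By (\ref{tomography}) and
(\ref{eta-triangle}), the means of $v(\xi_y,\hat\sigma_y)$ and
$\eta(\tau_x,\hat\sigma_y)$ are at most $C/\sqrt t+o(1)$.

Given $\epsilon$, take $\delta$ from theorem \ref{th:convert}. For large $t$ and
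$n$, both quantities are at most $\delta$ with probability at least $1-\epsilon$.
In that case they convert $\xi_y$ to $\tau_x$ using $\epsilon n$ ebits. The total
error is at most $2\epsilon+o(1)$. Let $\epsilon\to0$ slowly.
\end{proof}

\section{Entanglement cost of permutation-invariant states}

From now on, $\delta$ is the number which theorem \ref{th:convert} assigns to
$\epsilon$. The conditioning argument in the next lemma is also used in
\cite{Wyderka,Marginal}, whose bound could replace theorem \ref{th:convert} here.

\begin{lemma}
\label{lem:Ec-lower}If $\rho^n$ is permutation invariant, then
$E_c(\{\rho^n\})\ge\max_\fS E_c$.
\end{lemma}

\begin{proof}
Let $R$ be achievable, $\sigma\in\fS$, and $a=\sqrt\delta/4$. By
(\ref{limit-set}), the ball $\|\cdot-\sigma\|_2<a$ has $\mu_n$-measure at least
some $c>0$ along a subsequence. Perform tomography, and condition on
$\|\hat\sigma_y-\sigma\|_2\le2a$. For large $t$ and $n$, this event has
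probability at least $c/2$. By (\ref{v-triangle}) and (\ref{tomography}), the
conditional state $\xi$ satisfies
\[
v(\xi,\sigma)\le8a^2+\frac4c\Big(\frac Ct+o(1)\Big)\le\delta .
\]
So theorem \ref{th:convert} converts $\xi$ to $\sigma^{\otimes n}$.

Apply the same conditioning and conversion to the output of the dilution
protocol, which is $o(1)$-close to $\rho^n$. LOCC does not increase the Schmidt
number, even with conditioning. We obtain a state of Schmidt number at most
$2^{n(R+\epsilon)}$ within $\epsilon+o(1)$ of $\sigma^{\otimes n}$. The
entanglement of formation $E_F$ of two such close states differs by
$O(\sqrt\epsilon\,n)+o(n)$ \cite{Winter}, and
$E_c(\sigma)=\lim E_F(\sigma^{\otimes n})/n$ \cite{HHT}. Hence
$E_c(\sigma)\le R+O(\sqrt\epsilon)$. Let $\epsilon\to0$.
\end{proof}

For a regular sequence, the following protocol achieves this bound. Cover $\fS$
by finitely many open balls of trace-norm radius $\delta/4$, with centers
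$\sigma^{(i)}\in\fS$. Alice draws $x$ with probability $q_x$ and announces it. By
(\ref{limit-set}) and (\ref{eta-triangle}), with probability $1-o(1)$ there is an
$i$ with $\eta(\rho_x,\sigma^{(i)})\le\delta$. They make $n$ copies of
$\sigma^{(i)}$ at the rate $E_c(\sigma^{(i)})+\epsilon$, and convert them to
$\rho_x$ by theorem \ref{th:convert}. The rate is at most $\max_\fS E_c+2\epsilon$,
and the error is at most $\epsilon+o(1)$. Letting $\epsilon\to0$ slowly, we obtain:

\begin{theorem}
\label{th:Ec}If $\{\rho^n\}$ is regular, in particular if it is extendible, then
\[
E_c(\{\rho^n\})=\max_{\sigma\in\fS}E_c(\sigma)=\psup E_c(\sigma).
\]
\end{theorem}

A bounded number of extra sites is not enough. The reason is akin to the locking
of entanglement cost \cite{Locking}.

\begin{theorem}
\label{th:sharp}Let $d=2$ and fix $k\ge0$. There are states $\rho^n$, each a
marginal of a permutation-invariant state of $n+k$ sites, such that $\fS$
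consists of one separable state, and yet
\[
E_c(\{\rho^n\})\ge-\log\cos\frac{\pi}{4(k+1)}>0 .
\]
\end{theorem}

\begin{proof}
Let $\Phi^\pm=(|00\rangle\pm|11\rangle)/\sqrt2$. Take the uniform mixture of the
strings of $n+k$ states $\Phi^\pm$ with exactly $\lfloor(n+k)/2\rfloor$ minus
signs, and let $\rho^n$ be its marginal. Then $\fS=\{\sigma\}$ with
$\sigma=(|00\rangle\langle00|+|11\rangle\langle11|)/2$.

Let $N_-$ count the sites in $\Phi^-$, and put $\theta=\pi/(2k+2)$ and
$U=e^{i\theta N_-}$. On the support of $\rho^n$, $N_-$ takes at most $k+1$
consecutive values. So every unit vector $\phi$ in the support satisfies
\[
|\langle\phi|U|\phi\rangle|\ge\cos(k\theta/2)\ge1/\sqrt2 .
\]
Write $\phi=\sum_{z\in\{0,1\}^n}\phi_z|z\rangle|z\rangle$. In this basis, all the
entries of $U$ have modulus at most $\cos^n(\theta/2)$. Let $\phi'$ retain the
$D$ largest coefficients. Then $|\langle\phi'|U|\phi'\rangle|\le D\cos^n(\theta/2)$,
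and so
\[
1/\sqrt2\le D\cos^n(\theta/2)+2\|\phi-\phi'\| .
\]
If $D\le2^{nR}$ with $R<-\log\cos(\theta/2)$, this gives
$\|\phi'\|^2\le7/8+o(1)$, uniformly in $\phi$. By \cite[lemma 1]{Matsumoto}, the
optimal squared fidelity of making $\rho^n$ from a maximally entangled state of
rank $D$ is the maximum, over pure state ensembles of $\rho^n$, of the mean of
$\|\phi'\|^2$. So $R$ is not achievable.
\end{proof}

The example also shows that, in theorem \ref{th:convert}, the condition on the
target cannot be weakened to $v(\tau,\sigma)\le\delta$.

\section{Distillable entanglement of permutation-invariant states}

Here no free ebits are available. The lower bound follows the scheme of
universal distillation \cite{Universal}: estimate the state, distill in blocks,
and correct the remaining errors.

\begin{lemma}
\label{lem:Ed-lower}If $\rho^n$ is permutation invariant, then
$E_d(\{\rho^n\})\ge\min_\fS E_d$.
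\end{lemma}

\begin{proof}
Let $0<R<\min_\fS E_d$ be rational, and let $\gamma>0$ be small. For each
$\sigma\in\fS$, some LOCC map makes $lR$ ebits from $\sigma^{\otimes l}$ with
error less than $\gamma$, for some $l$. It does so on a neighborhood of $\sigma$.
By compactness, there are finitely many such maps and an $a>0$ with the following
property: if $\hat\sigma$ is within $2a$ of $\fS$, one of the maps works for all
states within $a$ of $\hat\sigma$.

Alice and Bob perform tomography, choose the map by $\hat\sigma_y$, and apply it
to disjoint blocks of the unmeasured sites. They keep $m=nR-O(1)$ pairs of
qubits. The tomography and one block involve boundedly many sites. So, by
(\ref{deFinetti}) and (\ref{limit-set}), the mean fraction of pairs not in
$\Phi^+$ is at most $\gamma+C/(ta^2)+o(1)\le2\gamma$ for large $t$ and $n$.

Teleportation through these pairs is a Pauli channel, whose error is distributed
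as the outcome of Bell measurements on them. Its weight exceeds $\sqrt\gamma\,m$
with probability at most $2\sqrt\gamma$. There are stabilizer codes which correct
all errors up to this weight and have asymptotic rate at least
$1-h(2\sqrt\gamma)-2\sqrt\gamma\log3$, where $h$ is the binary entropy
\cite{CRSS}. Alice encodes halves of ebits in such a code and teleports them. Let
$\gamma\to0$ slowly.
\end{proof}

For the upper bound, we use the fact that borrowed ebits can be repaid.

\begin{lemma}
\label{lem:repay}If LOCC maps $\sigma^{\otimes n}$ and $b$ ebits to $a$ ebits with
error $\epsilon$, then $nE_d(\sigma)\ge(1-2\epsilon)a-1-b$.
\end{lemma}

\begin{proof}
We may assume that the right side is positive. Take $b<I<(1-2\epsilon)a-1$. After
twirling, the output is isotropic, and its coherent information exceeds $I$. By
the hashing inequality \cite{DW}, $\sigma^{\otimes nM}$ and $Mb$ ebits yield
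$\lfloor MI\rfloor$ ebits with error $\epsilon_M\to0$.

Replace the $Mb$ ebits by the separable isotropic state of fidelity $2^{-Mb}$.
The output then has fidelity at least
$(1-\epsilon_M)2^{-Mb}>2^{-\lfloor MI\rfloor}$ with $\lfloor MI\rfloor$ ebits, for
large $M$. A state whose fidelity with a maximally entangled state of rank $D$
exceeds $1/D$ is distillable \cite{HH}. So $E_d(\sigma)>0$.

Now distill the first $Mb$ ebits from $O(M)$ copies of $\sigma$. Run the protocol
$M'$ times, paying for each run from the output of the previous one. Let
$M,M'\to\infty$ with $M'\epsilon_M\to0$. The rate tends to $(I-b)/n$.
\end{proof}

\begin{theorem}
\label{th:Ed}If $\{\rho^n\}$ is regular, in particular if it is extendible, then
\[
E_d(\{\rho^n\})=\min_{\sigma\in\fS}E_d(\sigma)=\pinf E_d(\sigma).
\]
\end{theorem}

\begin{proof}
By lemma \ref{lem:Ed-lower}, only ``$\le$'' remains. Let $\Lambda_n$ distill
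$\lfloor nR\rfloor$ ebits from $\rho^n=\sum_xq_x\rho_x$ with vanishing error, and
let $\sigma\in\fS$. By (\ref{limit-set}) and (\ref{eta-triangle}), the total
probability of the $x$ with $\eta(\rho_x,\sigma)\le\delta$ is bounded away from
$0$ along a subsequence. The fidelity with a pure state is linear. So for one of
these $x$, $\Lambda_n$ has error $o(1)$ on $\rho_x$.

Since $v(\sigma^{\otimes n},\sigma)=O(1/n)$, theorem \ref{th:convert} converts
$\sigma^{\otimes n}$ to this $\rho_x$, using $\epsilon n$ ebits. Follow it by
$\Lambda_n$. Lemma \ref{lem:repay} gives $E_d(\sigma)\ge(1-2\epsilon)R-\epsilon$.
Let $\epsilon\to0$.
\end{proof}

\begin{remark}
If $\rho^n$ is supported on the symmetric subspace, (\ref{deFinetti}) with $l=2$
gives $\int\tr\sigma^2d\mu_n\to1$. So $\fS$ consists of pure states, on which
$E_c$ and $E_d$ are both the entropy of entanglement. This is why one
information spectrum determines both rates in \cite{Matsumoto}. In that special
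case, the theorems of \cite{Matsumoto} need no regularity assumption.
\end{remark}

\section{Output of an optimal cloning machine}

Let $\mathcal C_{n,m}$ be the optimal universal $n$ to $m$ cloning machine for
pure states of dimension $q$ \cite{Werner}. Its output is symmetric, and each
clone has fidelity
\begin{equation}
\frac nm+\frac{(m-n)(n+1)}{m(n+q)}\ge1-\frac qn\label{clone}
\end{equation}
with the input. For pure $\sigma$, put
$\rho^{n,m}:=\mathcal C_{n,m}(\sigma^{\otimes n})$, with $q=d^2$. For mixed
$\sigma$, apply $\mathcal C_{n,m}$ with $q=d^4$ to $n$ copies of a purification,
and trace out the purifying systems. The result $\rho^{n,m}$ does not depend on
the purification. So it can be made from $\sigma^{\otimes n}$ without knowing
$\sigma$, by means of the random purification channel \cite{TWZ}.

\begin{theorem}
Let $m\to\infty$ and $n=n(m)\le m$, with $n\to\infty$ at any speed. Then
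$\rho^{n,m}$ and $\sigma^{\otimes m}$ can be converted into each other by LOCC
with $o(m)$ ebits and vanishing error. Moreover,
\[
E_c(\{\rho^{n,m}\}_m)=E_c(\sigma),\qquad E_d(\{\rho^{n,m}\}_m)=E_d(\sigma).
\]
\end{theorem}

\begin{proof}
By (\ref{clone}), $\eta(\rho^{n,m},\sigma)\le q/n\to0$. So the sequence is
regular, with $\fS=\{\sigma\}$. Apply theorems \ref{th:equivalence}, \ref{th:Ec}
and \ref{th:Ed}.
\end{proof}

For pure $\sigma$ and $m$ proportional to $n$, the two equalities are the
conjecture of \cite{Matsumoto}. That case can also be deduced from \cite{Datta}.

\section{Conversion rates with correlated outputs}

Let $R(\rho\to\sigma)$ be the optimal rate of converting copies of $\rho$ to
copies of $\sigma$ by LOCC with vanishing error. The \emph{marginal rate}
$R_{\mathrm m}(\rho\to\sigma)$ requires only that the one-site marginals of the
output converge to $\sigma$. It equals the rate with a correlated catalyst
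\cite{APS}. The equality $R_{\mathrm m}=R$ was known if $\sigma$ is pure
\cite{GKS} or if $\rho$ is pure \cite{Wyderka}.

\begin{theorem}
If $E_d(\rho)>0$, then $R_{\mathrm m}(\rho\to\sigma)=R(\rho\to\sigma)$ for every
$\sigma$.
\end{theorem}

\begin{proof}
``$\ge$'' is obvious. Let $0<R<R_{\mathrm m}(\rho\to\sigma)$. From some number $l$
of copies of $\rho$, LOCC makes a state $\omega$ of $k\ge Rl$ sites whose average
marginal $\bar\omega$ satisfies $\|\bar\omega-\sigma\|_2^2\le\delta/2$. By
independence, $v(\omega^{\otimes M},\sigma)\le\delta/2+C/M$. So, for large $M$,
theorem \ref{th:convert} converts $\omega^{\otimes M}$ to $\sigma^{\otimes kM}$
using $\epsilon kM$ ebits. These can be distilled from $2\epsilon kM/E_d(\rho)$
further copies of $\rho$. The asymptotic rate is at least
$R/(1+2\epsilon R/E_d(\rho))$, and the error is at most $\epsilon+o(1)$. Let
$\epsilon\to0$ slowly.
\end{proof}

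\section{Discussions}

Up to $o(n)$ ebits, an extendible source is determined by its marginals on
boundedly many sites. This reduces its two rates to the i.i.d. ones. Since i.i.d.
sources are themselves extendible, a more explicit formula would require one for
$E_c(\sigma)$ and $E_d(\sigma)$.

Several questions remain. We do not know whether the formula for $E_d$ holds for
all permutation-invariant sequences; theorem \ref{th:sharp} refutes only the
formula for $E_c$. The equality $R_{\mathrm m}=R$ is open for undistillable
$\rho$, where our protocol has no supply of ebits. Finally, the proof of theorem
\ref{th:convert} uses compactness and gives no explicit dependence of $\delta$ on
$\epsilon$ and $d$. It therefore says nothing about error exponents, in which
clones and true copies can differ \cite{Matsumoto}.

\appendix

\section{Representations of the unitary and symmetric groups}

The facts used in the two proofs below are standard \cite{GW}.

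\begin{lemma}
\label{lem:casimir}Let $L$ be a unitary representation of $\mathrm U(p)$ with
finitely many distinct highest weights, and write $L_{e^{iA}}=e^{iL(A)}$. Let
$\{A_\alpha\}$ be an orthonormal basis of the Hermitian $p\times p$ matrices, and
let $Z$ be Hermitian with eigenvalues $z_1\ge\dots\ge z_p$. Then
\[
\sum_\alpha\big(L(A_\alpha)-\tr ZA_\alpha\big)^2\ge\sum_\lambda\|\lambda-z\|^2P_\lambda .
\]
\end{lemma}

\begin{proof}
The left side is $\sum_\alpha L(A_\alpha)^2-2L(Z)+\|z\|^2$. On $\cU_\lambda$, the
first term is the Casimir value $\sum_i\lambda_i(\lambda_i+p+1-2i)$. This is at
least $\|\lambda\|^2$, because $\lambda$ is decreasing. All the weights of
$\cU_\lambda$ lie in the convex hull of the permutations of $\lambda$, so
$L(Z)\le\sum_i\lambda_iz_i$.
\end{proof}

\begin{lemma}
\label{lem:content}Let $N$ and $Q$ be as in lemma \ref{lem:unload}. Then
$Q\le(n+p)N$. If $\lambda$ has at most $p$ rows, then $Q\ge N(\lambda_p-3N/2)$ on
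the range of $P_\lambda$.
\end{lemma}

\begin{proof}
Let $S$ be the sum of all transpositions $(jk)$ of the sites. Let $S_V$ and
$S_\perp$ be the same sum with $(jk)$ multiplied by the projector on both sites
lying in $V$, or both lying in $V^\perp$, respectively. Expanding the definition
of $Q$,
\[
Q=pN+S-S_V-S_\perp .
\]
Here $S-S_V-S_\perp$ swaps the pairs with exactly one site in $V^\perp$. It is
thus at most $N(n-N)$, which gives the upper bound.

On the range of $P_\lambda$, $S$ equals the sum of the contents (column minus
row) of the boxes of $\lambda$. Decompose this range further by the value of $N$
and the highest weight $\alpha$ of $\mathrm U(V)$. By the Littlewood--Richardson
rule, $\alpha$ is obtained from $\lambda$ by removing $N$ boxes. Also $S_V$ equals
the sum of the contents of $\alpha$. Each removed box lies in a row at most $p$
and a column at least $\lambda_p-N+1$. So $S-S_V\ge N(\lambda_p-N+1-p)$. Together
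with $S_\perp\le N(N-1)/2$, this gives the lower bound.
\end{proof}

\end{document}
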